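\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ex}{\mathbf e}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\pr}{\noindent\textsl{Proof. }}
\newcommand{\fin}{\hfill$\diamondsuit$\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Parking blocks and Brownian excursion:\\[1mm] the exact rate of convergence}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small
\noindent\textbf{Abstract.}
Cars park by linear probing on a circle of $m$ places. Chassaing and Louchard proved that, when $\ell\sim\lambda\sqrt m$ places remain empty, the sizes of the blocks of cars, divided by $m$, converge in law to the fragments of a Brownian excursion with drift $-\lambda$. We determine the error in this approximation for every $2\le\ell\le m$. Before division by $m$, and in the Wasserstein distance built on the $\ell_1$ norm, its exact order is $\ell\,(1+\log_+(m/\ell^2))$. A single coupling attains this order for all $\ell$. We also show that the process of sizes and positions of blocks converges in the Skorokhod sense at the optimal rate $m^{-1/2}$. The proofs rest on a construction of the empty places as a function of the Brownian excursion, with a bounded error per block.

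\medskip
\noindent\textbf{A.M.S. Classification.} 60C05, 60F17, 60J65, 60J90, 68P10.
\end{quotation}

\section{Main results}

\subsection{The error in the Brownian approximation}

A circular car park has $m\ge2$ places. Cars arrive one at a time. Each draws a first try uniformly at random, independently of the others, and takes the first empty place clockwise from there. This is hashing with linear probing. For $1\le\ell\le m$, let $B^{m,\ell}$ list the sizes of the blocks of consecutive cars at the moment when $\ell$ places are empty, in decreasing order and padded with zeros.

Let $\ex$ be a normalized Brownian excursion. For $\lambda\ge0$ put
\[\Psi_\lambda\ex(s)=\ex(s)-\lambda s-\min_{0\le u\le s}(\ex(u)-\lambda u),\qquad 0\le s\le1,\]
and let $B(\lambda)$ be the decreasing sequence of lengths of the excursions of $\Psi_\lambda\ex$. Chassaing and Louchard \cite[Theorems 1.2 and 1.3]{CL} proved that $B^{m,\ell}/m$ converges in law to $B(\lambda)$ when $\ell/\sqrt m\to\lambda$, jointly for finitely many values of $\lambda$. Their argument is confined to $\ell=O(\sqrt m)$ and gives no error bound. Our main result gives the order of the error for all $\ell$. Set
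\[\lambda_\ell=\frac{\ell-1}{\sqrt m},\qquad w(m,\ell)=\ell\Big(1+\log_+\frac m{\ell^2}\Big),\]
where $\log_+=\max(\log,0)$. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

\begin{theo}\label{main}
Let $m\ge2$.
\begin{itemize}
\item[(i)] There is a coupling of the parking process with $\ex$ under which, for all $1\le\ell\le m$,
\[\E\,\|B^{m,\ell}-mB(\lambda_\ell)\|_1\le C\,w(m,\ell).\]
\item[(ii)] Under any coupling, for all $2\le\ell\le m$ and all $\lambda\ge0$,
\[\E\,\|B^{m,\ell}-mB(\lambda)\|_1\ge c\,w(m,\ell).\]
\end{itemize}
\end{theo}

Thus, in the critical window $\ell=\Theta(\sqrt m)$, the rate in the theorem of Chassaing and Louchard is exactly $m^{-1/2}$. For larger $\ell$ the error remains a bounded number of cars per empty place. In particular, the Wasserstein distance between $B^{m,\ell}/m$ and $B(\lambda_\ell)$ tends to $0$ if and only if $\ell=o(m)$. For $\ell=o(\sqrt m)$ a logarithm appears, and no choice of drift removes it.

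\subsection{Positions of blocks and strong approximation}

Number the places so that the one left empty by the first $m-1$ cars is place $m$. Let $\cE_\ell$ consist of $0$ and the $\ell$ empty places after $m-\ell$ arrivals, so that
\[\{0,m\}=\cE_1\subset\cE_2\subset\dots\subset\cE_m.\]
The Brownian counterpart of $\cE_\ell$ is $Z_m(\lambda)=\{ms:\Psi_\lambda\ex(s)=0\}$.

Let $F$ and $F'$ be closed subsets of $[0,m]$, of measure zero, that contain $0$ and $m$. The \emph{gaps} of $F$ are the components of $[0,m]\setminus F$, and $X(F)$ is the decreasing sequence of their lengths. A \emph{matching} consists of gaps $I_1<\dots<I_k$ of $F$ and gaps $I'_1<\dots<I'_k$ of $F'$. Its cost is
\[\sum_i\big||I_i|-|I_i'|\big|+\Big(m-\sum_i|I_i|\Big)+\Big(m-\sum_i|I'_i|\Big).\]
Let $d(F,F')$ be the infimum of the costs. This is a variant of a metric of Forman, Pal, Rizzolo and Winkel \cite{FPRW}; the triangle inequality follows by composing matchings. The endpoints of two matched gaps differ by at most the cost, so $d$ controls positions. It also controls sizes:
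\begin{equation}\label{sizes}
\|X(F)-X(F')\|_1\le d(F,F')\le2m.
\end{equation}
Note that $X(Z_m(\lambda))=mB(\lambda)$ and $\|X(\cE_\ell)-B^{m,\ell}\|_1=\ell$.

Our basic tool is a strong approximation, in which the cars leave at random times.

\begin{theo}\label{strong}
For each $m\ge2$ one can construct, as measurable functions of $\ex$, a copy of $(\cE_\ell)_{1\le\ell\le m}$ and a process $(\ell(\lambda))_{\lambda\ge0}$ independent of this copy, such that:
\begin{itemize}
\item[(i)] $\ell(\cdot)-1$ is distributed as the counting process of $m-1$ independent exponential variables with mean $\sqrt m$;
\item[(ii)] for every $x\ge0$,
\[\PP\Big(\exists\lambda\ge0:\ d\big(\cE_{\ell(\lambda)},Z_m(\lambda)\big)>C(\ell(\lambda)+x)\Big)\le e^{-x}.\]
\end{itemize}
\end{theo}

The same excursion serves for all $m$. By the Borel--Cantelli lemma, almost surely, for all large $m$, the distance is at most $C(\ell(\lambda)+2\log m)$ at all times. In the critical window the relative error is therefore $O(m^{-1/2})$, without the factor $\log m$ of the Koml\'os--Major--Tusn\'ady approximation of the empirical process \cite{KMT}.

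The clock $\ell(\lambda)/\sqrt m$ fluctuates by $m^{-1/4}$, which is much more than this error. The next result shows that other couplings avoid this loss, for positions as well as for sizes.

\begin{theo}\label{sko}
\begin{itemize}
\item[(i)] For each $1\le\ell\le m$ there is a coupling under which
\[\E\,d(\cE_\ell,Z_m(\lambda_\ell))\le C\,w(m,\ell).\]
\item[(ii)] Fix $\Lambda>0$. For all large $m$ there are a coupling and a random increasing homeomorphism $\theta_m$ of $[0,\infty)$ such that the variables
\[\sqrt m\ \sup_{0\le\lambda\le\Lambda}\Big(|\theta_m(\lambda)-\lambda|+\frac1m\,d\big(\cE_{1+\lfloor\lambda\sqrt m\rfloor},Z_m(\theta_m(\lambda))\big)\Big)\]
form a tight sequence. For any couplings and any $\theta_m$, these variables are at least $c\Lambda$ with probability tending to $1$.
\end{itemize}
\end{theo}

\subsection{Coalescence and earlier work}

Up to a time change, $B$ is the time reversal of the standard additive coalescent of Aldous and Pitman \cite{AP}, as shown by Bertoin \cite{Be}. The chain $X(\cE_\ell)$ is the time reversal of the discrete additive coalescent, which is also obtained by deleting random edges from a uniform labelled tree; see \cite{Pi} and \cite[Section 8]{CL}. Our upper bounds therefore apply to these models too.

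Convergence in the Skorokhod topology is known for the additive coalescent \cite{AP}. Broutin and Marckert \cite{BrM} proved it directly in the excursion picture, for a time-changed version of parking. The limit theorem has been extended to caravans by Bertoin and Miermont \cite{BeM}, to general dispersion rules by Marckert and Varin \cite{MV}, and to Galton--Watson trees by Berzunza Ojeda and Holmgren \cite{BH}. Kortchemski and Th\'evenin \cite{KT} coupled the two continuous constructions of \cite{AP} and \cite{Be}. These limit theorems are qualitative, and we know of no earlier rate of convergence.

We do not approximate the empirical process of the first tries. Instead we reverse time, and let each block split whenever an excursion assigned to it splits. The splitting rule is such that both pieces increase with the initial length, so errors are shared between the pieces and never amplified. This monotone rule is due to Curien, Fleurat and Twigt \cite{CFT}, who use it to grow Brownian trees (it is their map $G^{\mathsf M}$). We add a rounding of the rule that produces the exact law of parking, and we then remove the random clock.

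We use two facts from \cite[Theorems 1.5 and 1.10]{CL}. Let $\gamma,\gamma_1,\gamma_2,\dots$ be independent standard Gaussian variables. First, for $\lambda>0$, the size-biased permutation $R(\lambda)$ of $B(\lambda)$ satisfies
\begin{equation}\label{sb}
\Big(1-\sum_{i\le k}R_i(\lambda)\Big)_{k\ge1}\ \overset{law}{=}\ \Big(\frac{\lambda^2}{\lambda^2+\gamma_1^2+\dots+\gamma_k^2}\Big)_{k\ge1}.
\end{equation}
Second, the excursion of $\Psi_\lambda\ex$ that contains an independent uniform point has length distributed as $R_1(\lambda)$, and given its length it is a Brownian excursion.

Section \ref{split} compares the splitting of a block with that of an excursion. Theorem \ref{strong} is proved in Section \ref{constr}. The upper bounds of Theorems \ref{main} and \ref{sko} are proved in Section \ref{clock}, and the lower bounds in Section \ref{lower}. Section \ref{concl} lists what remains open.

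\section{Splitting a block and splitting an excursion}\label{split}

\subsection{Parking in reverse}

For $1\le k\le n-1$, set
\[a_n=\frac{n^{n-1}}{n!},\qquad q_n(k)=\frac{k\,a_ka_{n-k}}{a_n}=\binom nk\frac{k^k(n-k)^{n-k-1}}{n^{n-1}}.\]

\begin{lem}\label{reverse}
Let $\ell<m$. Given $\cE_1,\dots,\cE_\ell$, if $(u,u+n)$ is a gap of $\cE_\ell$, then $\cE_{\ell+1}=\cE_\ell\cup\{u+k\}$ with probability $q_n(k)/(m-\ell)$. In particular $\sum_kq_n(k)=n-1$.
\end{lem}

\pr There are $n^{n-2}=(n-1)!\,a_n$ choices of first tries with which $n-1$ given cars fill exactly the inside of a gap of length $n$ \cite{KW}. Hence the number of sequences of $m-\ell$ first tries that leave empty a given set of places, with gaps $n_1,\dots,n_\ell$, is
\begin{equation}\label{count}
(m-\ell)!\ a_{n_1}\cdots a_{n_\ell}.
\end{equation}
Later cars see only the set of empty places. So these sequences remain equally likely given $\cE_1,\dots,\cE_\ell$ and the position of the origin. The last of the $m-\ell$ cars parks at $u+k$ exactly when the others leave this place empty too and its own first try is one of $u+1,\dots,u+k$. By (\ref{count}), the proportion of such sequences is $ka_ka_{n-k}/((m-\ell)a_n)$.\fin

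\subsection{The first gap of an excursion}

Let $f$ be an excursion of length $x$. Let $\cZ_t(f)$ be the set of $s\in[0,x]$ at which $f(s)-ts$ equals its running minimum. These sets increase with $t$. A gap $(a,b)$ of $\cZ_t(f)$ \emph{carries} the excursion $\tilde f(s)=f(a+s)-f(a)-ts$, $0\le s\le b-a$, and
\begin{equation}\label{semi}
\cZ_{t+u}(f)\cap[a,b]=a+\cZ_u(\tilde f),\qquad u\ge0.
\end{equation}
For $x,z>0$, define $g(x,z)$ by
\[\frac1{g(x,z)}=\frac1x+\frac2{\pi z^2}.\]
Since $\partial_xg=(g/x)^2\in(0,1)$, we have the monotonicity announced above:
\begin{equation}\label{mono}
g(x,z)\quad\text{and}\quad x-g(x,z)\quad\text{both increase with }x.
\end{equation}
The next lemma is a form of Bertoin's description of the leftmost fragment \cite{Be}. We prove the version we need.

\begin{lem}\label{first}
Let $f$ be a Brownian excursion of length $x$. There is a Poisson process $\Pi(f)$ on $(0,\infty)^2$ with Lebesgue intensity, which is a function of $f$, such that the following hold.
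\begin{itemize}
\item[(i)] The first gap of $\cZ_t(f)$ is $(0,L_t)$, where
\[\frac1{L_t}=\frac1x+\Sigma_t,\qquad \Sigma_t=\sum_{(u,z)\in\Pi(f),\ u\le t}\frac2{\pi z^2}\ \overset{law}{=}\ \frac{t^2}{\gamma^2}.\]
At a point $(t,z)$ of $\Pi(f)$, we have $L_t=g(L_{t-},z)$, and $(L_t,L_{t-})$ is a gap of $\cZ_t(f)$.
\item[(ii)] Fix $b>0$, and let $\tau$ be the time of the first point with $z\le b$. Given $\Pi(f)$ up to time $\tau$, the gaps $(0,L_\tau)$ and $(L_\tau,L_{\tau-})$ carry independent Brownian excursions of their respective lengths.
\end{itemize}
\end{lem}

\pr Let $\beta$ be a Brownian bridge on $[A,A']$, with $A>0$. For $s\le s'$, the covariance of $s\beta(1/s)$ and $s'\beta(1/s')$ is
\[ss'\,\frac{(1/s'-A)(A'-1/s)}{A'-A}=\frac{(s-1/A')(1/A-s')}{1/A-1/A'}.\]
So $s\beta(1/s)$ is a Brownian bridge on $[1/A',1/A]$. The same holds with $A'=\infty$ if $\beta$ is a Brownian motion started from $0$ at time $A$. A Brownian excursion is the norm of a three-dimensional bridge. Hence this inversion maps Brownian excursions, and three-dimensional Bessel processes, to Brownian excursions. In particular $f(s)=s\rho(1/s-1/x)$ for a three-dimensional Bessel process $\rho$, and
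\begin{equation}\label{inv}
f(s)-ts=s\big(\rho(1/s-1/x)-t\big).
\end{equation}

Let $\underline\rho$ be the future infimum of $\rho$. Pitman's theorem \cite[Ch.~VI]{RY} states that $(\rho-\underline\rho,\underline\rho)$ has the law of $(S-W,S)$, where $W$ is a Brownian motion and $S$ is its running maximum. By It\^o's excursion theory \cite[Ch.~XII]{RY}, the excursions of $\rho-\underline\rho$, indexed by the value $t$ of $\underline\rho$, form a Poisson process. Their lengths $\delta$ have intensity $(2\pi\delta^3)^{-1/2}dt\,d\delta$, and given the lengths they are independent Brownian excursions. The lengths are the jumps of the pure jump process $\Sigma_t=\sup\{u:\rho(u)\le t\}$, and $\Sigma_t$ has the law of the hitting time of $t$ by $W$.

Put $z=\sqrt{2/(\pi\delta)}$. The points $(t,z)$ then have Lebesgue intensity, and (i) follows from (\ref{inv}). By the strong Markov property of the Poisson process, $\rho(\Sigma_\tau+\cdot)-\tau$ is a Bessel process independent of the excursions up to time $\tau$. By (\ref{inv}), the two gaps in (ii) carry the inversions of this process and of the excursion at time $\tau$.\fin

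\begin{lem}\label{cont}
For $0<\lambda\le\lambda'$, we have $\E\,d(Z_m(\lambda),Z_m(\lambda'))\le2m(\lambda'-\lambda)/\lambda$.
\end{lem}

\pr Match each gap of $Z_m(\lambda)$ with the first gap of $Z_m(\lambda')$ inside it. The cost is twice the total length lost. By Lemma \ref{first}(i), a Brownian excursion of length $y$ loses a fraction distributed as $a^2/(a^2+\gamma^2)$, where $a=(\lambda'-\lambda)\sqrt y$. The mean of this fraction is at most $a\sqrt{\pi/2}$. Apply this to the excursion containing a uniform point, and use $\E\sqrt{R_1(\lambda)}\le\E|\gamma|/\lambda=\sqrt{2/\pi}/\lambda$, which follows from (\ref{sb}).\fin

\subsection{Rounding}

The splitting rule $g(n,\cdot)$ can be rounded to the discrete rule with a bounded error.

\begin{lem}\label{round}
There is an absolute constant $K$ with the following property. For each $n\ge1$ there is a nondecreasing map $\kappa_n:(0,\infty)\to\{0,\dots,n\}$ such that:
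\begin{itemize}
\item[(i)] $\{\kappa_n=k\}$ has Lebesgue measure $q_n(k)$ for $1\le k\le n-1$, and $\{\kappa_n<n\}=(0,b]$ with $0<b\le Kn$;
\item[(ii)] the error $\eta_n(z)=|\kappa_n(z)-g(n,z)|$ satisfies $\eta_n\le K$ and $\int_0^\infty\eta_n(z)\,dz\le Kn$.
\end{itemize}
\end{lem}

\pr The inverse of $g(n,\cdot)$ and its derivative are
\[G(y)=\sqrt{\frac{2ny}{\pi(n-y)}},\qquad\phi(y)=\frac{n^{3/2}}{\sqrt{2\pi}\ y^{1/2}(n-y)^{3/2}},\qquad 0<y<n.\]
Put $k^*=\min(k,n-k)$. Write $k!=\sqrt{2\pi k}\,(k/e)^ke^{\delta_k}$, where $\delta_k$ decreases and $0<\delta_k<1/(12k)$. Then $q_n(k)=\phi(k)e^{\delta_n-\delta_k-\delta_{n-k}}$, so
\[1-\frac1{6k^*}\le\frac{q_n(k)}{\phi(k)}\le1.\]
The function $\phi$ is convex, and $|\phi'/\phi|\le3/k^*$ on $[k-\frac12,k+\frac12]$. Hence
\[\varepsilon_k:=G(k+\tfrac12)-G(k-\tfrac12)-q_n(k)\quad\text{satisfies}\quad0\le\varepsilon_k\le C\phi(k)/k^*.\]
Define
\[b_0=G(\tfrac12)+\sum_{1\le i\le n/2}\varepsilon_i,\qquad b_k=b_0+\sum_{i=1}^kq_n(i),\]
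and let $\kappa_n(z)$ be the number of $k\in\{0,\dots,n-1\}$ with $b_k<z$.

The order of $\phi(k)$ is $k^{-1/2}$ for $k\le n/2$, and $n(n-k)^{-3/2}$ for $k>n/2$. Thus $\frac12\le b_0\le C$, and $b_{n-1}=b_0+n-1$ lies in $[n/2,Cn]$. This gives (i).

The offset $b_0$ was chosen so that
\[b_k-G(k+\tfrac12)=\sum_{i\le n/2}\varepsilon_i-\sum_{i\le k}\varepsilon_i.\]
In absolute value this is at most $C\sum_{i>k}i^{-3/2}$ if $k\le n/2$, and at most $Cn\sum_{i\ge n-k}i^{-5/2}$ otherwise. Both bounds are at most $C\phi(k)$. So, for an absolute constant $C_0$,
\[|b_k-G(k)|\le C_0\,\phi(k),\qquad1\le k\le n-1.\]

Let $p=\lceil9C_0/4\rceil$. If $2p\le k\le n-2p$, then $\phi\ge\frac49\phi(k)$ on $[k-p,k+p]$. Hence $G(k-p)\le b_k\le G(k+p)$, that is, $|g(n,b_k)-k|\le p$.

It follows that $\eta_n\le4p$. This is trivial if $n\le4p$. Otherwise, by monotonicity, $\kappa_n$ and $g(n,\cdot)$ both lie in $[0,3p]$ on $(0,b_{2p}]$. They both lie in $[n-3p,n]$ on $(b_{n-2p},\infty)$. In between, they differ by at most $p+1$.

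Finally, for $z>b_{n-1}$ we have $\eta_n(z)=n-g(n,z)\le2n^2/(\pi z^2)$. So $\int\eta_n\le4p\,b_{n-1}+4n/\pi\le Cn$.\fin

\section{Parking as a function of the excursion}\label{constr}

\subsection{The construction}

Let $f(s)=\sqrt m\,\ex(s/m)$. This is a Brownian excursion of length $m$, and $\cZ_t(f)=Z_m(t\sqrt m)$. At each time $t$ we keep a finite list of pairs $(n_i,I_i)$. The $n_i$ are positive integers with sum $m$, and $I_1<I_2<\cdots$ are gaps of $\cZ_t(f)$. We start with the single pair $(m,(0,m))$.

From its birth on, a pair $(n,I)$ reads the points of $\Pi(\tilde f)$ in time order, where $\tilde f$ is the excursion carried by $I$ at birth. As long as these points satisfy $\kappa_n(z)=n$, the integer $n$ is unchanged and $I$ shrinks to the first gap inside it, as in Lemma \ref{first}(i). At the first point with $k=\kappa_n(z)<n$, the gap splits into a left gap $I'$ and a right gap $I''$. The pair is then replaced by two newborn pairs
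\[(k,I'),\quad(n-k,I''),\]
the first of which is discarded if $k=0$. By (\ref{semi}), all intervals in the list are gaps of $\cZ_t(f)$.

By Lemma \ref{first}(ii), newborn pairs carry Brownian excursions that are independent given all the points read so far. The law of $\Pi(\tilde f)$ does not depend on the length of $\tilde f$. So, by induction on generations, the pairs read independent Poisson processes with Lebesgue intensity. Replacements occur at total rate at most $Km$, so there is no explosion.

Let $\ell_t$ be the number of pairs, and $F_t=\{0,n_1,n_1+n_2,\dots,m\}$. By Lemma \ref{round}(i), $F_t$ is a Markov chain in which each gap of length $n$ is cut at distance $k$ from its left end at rate $q_n(k)$. The total rate is $m-\ell_t$. By Lemma \ref{reverse}, the successive values of $F_t$ form a copy of $(\cE_\ell)$. The holding times are independent of these values, and are exponential with rates $m-1,m-2,\dots,1$. Setting $\ell(\lambda)=\ell_{\lambda/\sqrt m}$ gives Theorem \ref{strong}(i).

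\subsection{Proof of Theorem \ref{strong}(ii)}

Let $x_i=|I_i|$, and define the \emph{deficit} $\Delta_t=\sum_i(n_i-x_i)_+$. Match the $i$th gap of $F_t$ with $I_i$. Since $\sum n_i=m$,
\begin{equation}\label{deficit}
d(F_t,\cZ_t(f))\le\sum_i|n_i-x_i|+\sum_i(n_i-x_i)=2\Delta_t.
\end{equation}

Suppose that a pair $(n,I)$ with $|I|=x$ reads a point with mark $z$. Put $k=\kappa_n(z)$, $y=g(x,z)$ and $y'=g(n,z)$. By (\ref{mono}), the numbers $y'-y$ and $(n-y')-(x-y)$ have the same sign, and their sum is $n-x$. Therefore
\begin{align*}
(k-y)_++\big((n-k)-(x-y)\big)_+
&\le|k-y'|+(y'-y)_++\big((n-y')-(x-y)\big)_+\\
&=\eta_n(z)+(n-x)_+.
\end{align*}
This also covers the cases $k=0$ and $k=n$. During the life of a pair, $(n-x)_+$ is a Lipschitz function of the increasing pure jump process $\Sigma$, so it changes only by jumps. Since $\Delta_0=0$, we obtain
\begin{equation}\label{A}
\Delta_t\le A_t,
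\end{equation}
where $A_t$ is the sum of the errors $\eta_n(z)$ over all points read up to time $t$.

Let $Y_t=\exp(A_t/(8K)-\ell_t+1)$. A point with $0<\kappa_n(z)<n$ multiplies $Y$ by at most $e^{-7/8}<\frac12$, and such points arrive at rate $m-\ell_t$. Any other point multiplies $Y$ by $e^{\eta_n(z)/(8K)}\le1+\eta_n(z)/(4K)$. By Lemma \ref{round}(ii), the drift of $Y$ is at most
\[Y_t\Big(-\frac{m-\ell_t}2+\frac m4\Big).\]
So $Y$, stopped when $\ell_t$ first exceeds $m/2$, is a positive supermartingale started from $1$. By the maximal inequality, with probability at least $1-e^{-x}$ we have $A_t\le8K(\ell_t+x)$ for all $t$ with $\ell_t\le m/2$. For these $t$ we conclude by (\ref{deficit}) and (\ref{A}). When $\ell_t>m/2$, the trivial bound $d\le2m\le4\ell_t$ suffices.\fin

\section{Removing the random clock}\label{clock}

We now compare two ways of cutting the same tree: one edge per unit of time, or each edge at an independent time. In a tree, few edges matter much, and we give those edges priority in the coupling.

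\subsection{Cutting a rooted tree}

Let $\cT$ be uniform among the $m^{m-1}$ rooted trees on $\{1,\dots,m\}$, and let $M=m-1$. Given a sequence $\sigma$ of distinct edges, delete them in turn, and keep the components in an ordered list. Each deletion replaces a component by two: first the part containing its root, then the other part, rooted at the endpoint of the deleted edge. Let $F(\sigma)\subset[0,m]$ be the set of partial sums of the sizes in the final list. Such orderings of tree components appear in \cite{BrM,KT}. Note that $X(F(\sigma))$ depends only on the set of edges in $\sigma$.

\begin{lem}\label{tree}
If $(\sigma_1,\dots,\sigma_M)$ is a uniform ordering of the edges, then $(F(\sigma_1,\dots,\sigma_{\ell-1}))_{1\le\ell\le m}$ is distributed as $(\cE_\ell)_{1\le\ell\le m}$.
\end{lem}

\pr A rooted tree with a marked edge is specified by the vertex set of the root part, a rooted tree on each part, and the endpoint of the edge in the root part. By induction, given the successive lists of vertex sets, the components are independent uniform rooted trees. In a component of size $n$, the mean number of edges whose root part has size $k$ is
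\[\binom nkk^{k-1}(n-k)^{n-k-1}\,k\big/n^{n-1}=q_n(k).\]
Now compare with Lemma \ref{reverse}.\fin

The \emph{weight} of an edge is the number of vertices on its smaller side in $\cT$. Number the edges $1,\dots,M$ so that their weights satisfy $s_1\ge\dots\ge s_M$. Let $N_k$ be the number of edges of weight at least $k$. The weight of a set $D$ of edges is
\begin{equation}\label{layer}
s(D)=\sum_{j\in D}s_j=\sum_{k=1}^m|D\cap\{1,\dots,N_k\}|.
\end{equation}

\begin{lem}\label{lip}
If $\sigma$ and $\sigma'$ become equal when the edges of $D$ are erased from both, then $d(F(\sigma),F(\sigma'))\le4s(D)$.
\end{lem}

\pr It suffices to show that erasing one edge $j$ from $\sigma$ moves $F(\sigma)$ by at most $2s_j$. Two vertices are separated if and only if the path between them contains an edge of $\sigma$. Their order is then decided by the first such edge in $\sigma$: the vertex on the root's side comes first. Hence the ordered partition induced on the larger side of $j$ is the same with and without $j$. Match the components that have the same nonempty trace on this side. Each vertex of the smaller side contributes at most $2$ to the cost.\fin

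\begin{lem}\label{moment}
For $1\le k\le m$, we have $\E N_k^2\le Cm^2/k$.
\end{lem}

\pr Two distinct edges cut $\cT$ into three parts, of sizes $u,v,u'$, with $v$ in the middle. By the formulas of Cayley and Stirling, the mean number of ordered pairs of edges with these sizes is
\[\frac{m!}{u!\,v!\,u'!}\ \frac{u^{u-2}v^{v-2}u'^{\,u'-2}\,(uv)(vu')}{m^{m-2}}\le\frac{Cm^{5/2}}{u^{3/2}v^{1/2}u'^{\,3/2}}.\]
If both weights are at least $k$, then $u,u'\ge k$. The terms with $v\ge m/3$ sum to at most $Cm^2/k$. Those with $u\ge m/3$ or $u'\ge m/3$ sum to at most $Cm^{3/2}k^{-1/2}\le Cm^2/k$. Finally, $N_k\le m\le m^2/k$ accounts for the diagonal.\fin

\begin{lem}\label{urn}
Place $n$ objects one by one in $n$ slots, each in a uniform free slot. Let $A$ be a set of slots, and let $P_j(A)$ be the proportion of free slots that lie in $A$ just before object $j$ is placed. For $N\le n$,
\[\sum_{j\le N}\E\Big|P_j(A)-\frac{|A|}n\Big|\le4\min\Big(|A|^{1/2}(N/n)^{3/2},\ |A|(N/n)^2\Big).\]
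\end{lem}

\pr Let $\alpha=|A|/n$. The free slots form a uniform subset of size $n-j+1$. So $P_j(A)$ has mean $\alpha$ and variance at most $\alpha j/(n(n-j+1))$. The first bound follows from $\sum_{j\le N}(n-j+1)^{-1/2}\le2N/\sqrt n$. Also $P_j(A)\le\alpha n/(n-j+1)$, so
\[\E|P_j(A)-\alpha|=2\,\E(P_j(A)-\alpha)_+\le2\alpha\min\Big(1,\frac{j-1}{n-j+1}\Big)\le\frac{4\alpha j}n.\]
This gives the second bound.\fin

\subsection{Proof of Theorems \ref{main}(i) and \ref{sko}(i)}

Call a pair $(\pi,V)$ a \emph{schedule} if, given $\cT$:
\begin{itemize}
\item $\pi$ is a uniform bijection from the edges to the \emph{slots} $1,\dots,M$;
\item $V_1,\dots,V_M$ are independent and uniform on $(0,M)$.
\end{itemize}
The dependence between $\pi$ and $V$ is ours to choose. Let $\sigma(v)$ list the edges with $\pi(j)\le v$ in the order of $\pi$. Let $\sigma'(v)$ list the edges with $V_j\le v$ in the order of $V$. By Lemma \ref{tree}, we may take $\cE_{r+1}=F(\sigma(r))$ for all $r$.

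Set $\mu(v)=-\sqrt m\log(1-v/M)$. The $\mu(V_j)$ are independent exponential variables with mean $\sqrt m$. So the process $v\mapsto F(\sigma'(v))$ has the law of $v\mapsto\cE_{\ell(\mu(v))}$ in Theorem \ref{strong}. We draw $\ex$ from its conditional law given this process, and obtain
\begin{equation}\label{glue}
d\big(F(\sigma'(v)),Z_m(\mu(v))\big)\le C\big(1+|\sigma'(v)|+\xi\big)\quad\text{for all }0\le v<M.
\end{equation}
Here $|\sigma'(v)|$ is the length of $\sigma'(v)$, and $\PP(\xi>x)\le e^{-x}$. We also note that
\begin{equation}\label{mu}
1\le\frac{\mu(v)}{v/\sqrt m}\le1+\frac{3\max(v,1)}M,\qquad0<v\le M/2.
\end{equation}

Let $r=\ell-1$. The cases $r=0$ and $r>M/2$ of both theorems follow from (\ref{sizes}), so assume $1\le r\le M/2$. By (\ref{glue}), (\ref{mu}) and Lemma \ref{cont}, every schedule satisfies
\begin{equation}\label{half}
\E\,d\big(F(\sigma'(r)),Z_m(\lambda_\ell)\big)\le Cr.
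\end{equation}

We now choose the schedule. Draw $V$. For $j=1,\dots,M$ in turn, let $\pi(j)$ be the free slot of rank $\lceil(M-j+1)V_j/M\rceil$. This is a schedule, and it does not depend on $r$. Let $S=\{j:\pi(j)\le r\}$, $S'=\{j:V_j\le r\}$ and $A=\{1,\dots,r\}$. Then $j\in S$ if and only if $V_j/M\le P_j(A)$. Since $V_j$ is independent of $P_j(A)$,
\[\PP(j\in S\triangle S'\mid\cT)=\E\,|P_j(A)-r/M|.\]
By (\ref{layer}), Lemmas \ref{urn} and \ref{moment}, and Jensen's inequality,
\[\E\,s(S\triangle S')\le C\sum_{k=1}^m\min\Big(\frac{r^{1/2}}{k^{3/4}},\frac rk\Big)\le C\Big(4r+r\log_+\frac m{r^2}\Big)\le C\,w(m,\ell).\]
In the second step we split the sum at $k=r^2$.

Sizes do not depend on the order of deletion. So Lemma \ref{lip}, applied to $S$ and $S'$ listed by increasing index, gives
\[\|X(\cE_\ell)-X(F(\sigma'(r)))\|_1\le4s(S\triangle S').\]
Together with (\ref{half}), (\ref{sizes}) and $\|X(\cE_\ell)-B^{m,\ell}\|_1=\ell$, this proves Theorem \ref{main}(i).

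For Theorem \ref{sko}(i), fix $r$ and take new independent uniform variables $U_j$ on $(0,1)$. For $j\in S'$, replace $V_j$ by $rU_j$. For $j\in S$, replace $\pi(j)$ by the rank of $U_j$ in $(U_i)_{i\in S}$. The result is again a schedule, with the same $S$ and $S'$. The edges of $S\cap S'$ now appear in the same order in $\sigma(r)$ and $\sigma'(r)$. Lemma \ref{lip} and (\ref{half}) complete the proof.\fin

\subsection{Proof of the upper bound in Theorem \ref{sko}(ii)}

In this subsection constants may depend on $\Lambda$. We write $O_P(y_m)$ for a sequence that is tight after division by $y_m$. Let $Q=\lceil\Lambda\sqrt m\rceil$, and take $m$ so large that $Q\le M/2$. Identify slot $i$ with the interval $(i-1,i]$.

An edge $j$ is \emph{early} if $\min(\pi(j),V_j)\le Q$. It is \emph{heavy} if $s_j>\sqrt m$, and \emph{light} otherwise. The heavy edges are $1,\dots,J$, and $\E J^2\le Cm^{3/2}$ by Lemma \ref{moment}. Put $u(N)=\max(1,N/m^{3/4})$. The same lemma gives
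\begin{equation}\label{u}
\E\sum_{k\le\sqrt m}u(N_k)^{3/2}\le C\sum_{k\le\sqrt m}\Big(\frac{\sqrt m}k\Big)^{3/4}\le C\sqrt m.
\end{equation}
While building the schedule we declare some edges \emph{bad}. The others are \emph{good}.

\medskip\noindent\emph{Step 1: heavy edges.}
For $j=1,\dots,J$, draw $V_j$. If slot $\lceil V_j\rceil$ is free, let it be $\pi(j)$. Otherwise declare $j$ bad, and draw $\pi(j)$ uniformly among the free slots. Given the previous choices, $\pi(j)$ is uniform among the free slots.

Given $\cT$, edge $j$ is bad and early with probability at most $2(j-1)Q/M^2$. So, for $k>\sqrt m$, the mean number of bad early edges of weight at least $k$ is at most $Q\,\E N_k^2/M^2\le C\sqrt m/k$. Hence there are $O_P(1)$ bad early heavy edges, and the largest of their weights is $O_P(\sqrt m)$. Their total weight is therefore $O_P(\sqrt m)$.

\medskip\noindent\emph{Step 2: light edges.}
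Divide the slots into intervals, called \emph{cells}, as follows. One cell is $\{Q+1,\dots,M\}$. Each slot in $\{1,\dots,Q\}$ taken by a heavy edge is a cell. The remaining slots are divided into as few cells as possible, each of size at most $m^{1/4}$. Let $H$ be the number of cells inside $\{1,\dots,Q\}$. On average, $Q\,\E J/M\le Cm^{1/4}$ of the first $Q$ slots are taken, so $\E H\le Cm^{1/4}$.

For $j=J+1,\dots,M$ in turn, draw two cells $A_j$ and $A'_j$. Given the previous choices:
\begin{itemize}
\item $A_j=A$ with probability proportional to the room left in $A$, that is, $|A|$ minus the number of heavy edges placed in $A$, minus the number of light $i<j$ with $A_i=A$;
\item $A'_j=A$ with probability $|A|/M$.
\end{itemize}
Couple these two laws maximally, and declare $j$ bad if $A_j\ne A'_j$. Then take new independent uniform variables $U_j$ on $(0,1)$. Let $V_j$ be the point at relative position $U_j$ in $A'_j$. Let $\pi$ fill the free slots of each cell $A$ with the light edges $j$ such that $A_j=A$, by increasing $U_j$. This defines a schedule.

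Condition on $\cT$ and on Step 1, and suppose that $J\le M/2$. The total variation distance between the laws of $A_j$ and $A'_j$ is at most the sum, over the cells inside $\{1,\dots,Q\}$, of the absolute differences of their probabilities. A cell taken by a heavy edge contributes $1/M$. For any other such cell we apply Lemma \ref{urn} with $n=M-J$, and use $|A|/n-|A|/M\le2|A|J/M^2$. We also have $\sum_A|A|^{1/2}\le\sqrt{HQ}$. So the conditional mean number of bad light edges $j\le N$ is at most
\[N\Big(\frac HM+\frac{2QJ}{M^2}\Big)+4\sqrt{HQ}\,\Big(\frac{2N}M\Big)^{3/2}.\]

Fix $y\ge1$. For large $m$, on the event $\{J\le ym^{3/4},\ H\le ym^{1/4}\}$, this is at most $Cy\,u(N)^{3/2}$. That event has probability at least $1-C/y$. By (\ref{layer}) and (\ref{u}), the bad light edges have total weight $O_P(\sqrt m)$.

\medskip\noindent\emph{Step 3: the time change.}
For an integer $0\le r\le Q$, set $\vartheta(r)=V_j$ if $r=\pi(j)$ for a good heavy edge $j$, and $\vartheta(r)=r$ otherwise. Interpolate linearly. Since $\vartheta(r)\in(r-1,r]$, the map $\vartheta$ is increasing and $v-1\le\vartheta(v)\le v$.

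For $v\le Q$, a good heavy edge belongs to $\sigma(v)$ if and only if it belongs to $\sigma'(\vartheta(v))$. For a good edge $j$, both $\pi(j)$ and $V_j$ lie in the same cell. So $\pi$ and $V$ put the good early edges in the same order. Let $D(v)$ be the set of good light edges that belong to exactly one of $\sigma(v)$ and $\sigma'(\vartheta(v))$. By Lemma \ref{lip} and Steps 1 and 2,
\begin{equation}\label{almost}
\sup_{v\le Q}d\big(F(\sigma(v)),F(\sigma'(\vartheta(v)))\big)\le O_P(\sqrt m)+4\sup_{v\le Q}s(D(v)).
\end{equation}

\noindent\emph{Step 4: the weight of $D(v)$.}
The Dvoretzky--Kiefer--Wolfowitz inequality \cite{Ma} states that the empirical distribution function of $n$ independent uniform variables deviates from the identity by more than $x$ with probability at most $2e^{-2nx^2}$. Apply it to the $U_j$ with $A_j=A$, for each cell $A\subset\{1,\dots,Q\}$ without a heavy edge. With probability at least $1-2Q\exp(-2m^{1/8})$, all good early light edges satisfy $|\pi(j)-V_j|\le m^{3/16}$. In that case
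\[j\in D(v)\quad\Longrightarrow\quad|V_j-\lfloor v\rfloor|\le3m^{3/16}.\]

For fixed integers $N$ and $r$, the number of $j\le N$ with $|V_j-r|\le3m^{3/16}$ is binomial, with mean at most $12m^{-1/16}u(N)$. By Chernoff's bound, it exceeds $48u(N)$ with probability at most $(e\,m^{-1/16}/4)^{48}\le m^{-3}$. Take a union bound over $N$ and $r$, and use (\ref{layer}). With probability tending to $1$,
\[\sup_{v\le Q}s(D(v))\le48\sum_{k\le\sqrt m}u(N_k),\]
and the right side is $O_P(\sqrt m)$ by (\ref{u}).

\medskip
Finally, let $\theta_m(\lambda)=\mu(\vartheta(\lambda\sqrt m))$ on $[0,\Lambda]$, and extend it with slope $1$. By (\ref{mu}), $|\theta_m(\lambda)-\lambda|\le C/\sqrt m$. The required bound on $d$ follows from (\ref{almost}), Step 4 and (\ref{glue}), since $\E|\sigma'(Q)|=Q$.\fin

\section{Lower bounds}\label{lower}

\subsection{The mass left by two size-biased picks}

We need a Lipschitz statistic whose mean can be computed exactly in both models. For a nonnegative summable sequence $y$, put $\chi(y)=\|y\|_1-\|y\|_2^2/\|y\|_1$, with $\chi(0)=0$. This is the mean mass left after one size-biased pick. For a nonnegative sequence $x$ with sum $1$, let $x^{(i)}$ be $x$ with its $i$th term set to $0$, and define
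\[\Phi(x)=\sum_ix_i\,\chi(x^{(i)}).\]
This is the mean mass left after two picks. The partial derivatives of $\chi$ are $1-2y_j/\|y\|_1+\|y\|_2^2/\|y\|_1^2\in[0,2]$, and $0\le\chi(x^{(i)})\le1$. So $\Phi$ is $3$-Lipschitz for the $\ell_1$ norm. By (\ref{sb}),
\[\psi_2(\lambda):=\E\,\Phi(B(\lambda))=\lambda^2h(\lambda),\qquad h(\lambda)=\int_0^\infty\frac{e^{-u}\,du}{\lambda^2+2u},\]
and $\psi_2$ is increasing.

\begin{lem}\label{gap}
For $2\le\ell\le m$ and $r=\ell-1$,
\[m\psi_2(\lambda_\ell)-m\,\E\,\Phi(X(\cE_\ell)/m)\ge r\big(h(\lambda_\ell)-1\big).\]
\end{lem}

\pr We first show that
\begin{equation}\label{exact}
m\,\E\,\Phi(X(\cE_\ell)/m)=r(r-1)\sum_{i=0}^{m-\ell}\frac1{r+i}\prod_{j=1}^i\Big(1-\frac{r+j}m\Big).
\end{equation}
Both sides vanish for $\ell=2$, so let $\ell\ge3$. Let $T(z)=\sum_{n\ge1}a_nz^n$ be the tree function, and let $\partial=z\,d/dz$. Recall that
\[\partial T=\frac T{1-T},\qquad[z^m]T^b=\frac bm\,\frac{m^{m-b}}{(m-b)!}.\]
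Read the gaps around the circle, starting from a uniformly chosen empty place. By (\ref{count}), their lengths $(n_1,\dots,n_\ell)$ have law $\prod_i a_{n_i}/[z^m]T^\ell$. By exchangeability, the left side of (\ref{exact}) is
\[\frac{\ell(\ell-1)(\ell-2)}m\ \E\,\frac{n_1n_2n_3}{n_2+\dots+n_\ell}.\]
The generating function of $(n_2,\dots,n_\ell)$ with weight $n_2n_3$ is
\[(\partial T)^2T^{\ell-3}=\partial\sum_{b\ge r}\frac{T^b}b.\]
Dividing the weight by $n_2+\dots+n_\ell$ removes the operator $\partial$ on the right. So the last expectation, multiplied by $[z^m]T^\ell$, equals
\[[z^m]\sum_{b\ge r}\frac{T^b\,\partial T}b=\sum_{b=r}^{m-1}\frac1b\,\frac{m^{m-b-1}}{(m-b-1)!}.\]
Putting $b=r+i$ gives (\ref{exact}).

The $i$th term of the sum in (\ref{exact}) is at most the value at $v=i$ of the decreasing function
\[v\mapsto(r+v)^{-1}\exp\big(-(rv+v^2/2)/m\big).\]
The substitution $u=(rv+v^2/2)/m$ shows that its integral over $(0,\infty)$ is $h(\lambda_\ell)$. Thus (\ref{exact}) is at most $r(r-1)(1/r+h(\lambda_\ell))$, whereas $m\psi_2(\lambda_\ell)=r^2h(\lambda_\ell)$.\fin

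\subsection{Proof of Theorem \ref{main}(ii)}

Write $w=w(m,\ell)$ and $W=\E\|B^{m,\ell}-mB(\lambda)\|_1$. The two sequences have sums $m-\ell$ and $m$, so $W\ge\ell$. This settles the case $\lambda_\ell>\lambda_0$, where $\lambda_0\le1$ is a small absolute constant chosen below.

Suppose that $\lambda_\ell\le\lambda_0$. We have $h(\lambda_\ell)\ge\frac1{2e}\log(1+2/\lambda_\ell^2)$, so $r(h(\lambda_\ell)-1)\ge w/24$ if $\lambda_0$ is small enough. By Lemma \ref{gap} and the Lipschitz bound,
\begin{equation}\label{low}
6W\ge3(W+\ell)\ge\frac w{24}-m\big(\psi_2(\lambda_\ell)-\psi_2(\lambda)\big).
\end{equation}
If $\lambda\ge\lambda_\ell$, the proof is complete.

If $\lambda<\lambda_\ell$, consider
\[\psi_1(\lambda)=1-\E\|B(\lambda)\|_2^2=\E\,\frac{\lambda^2}{\lambda^2+\gamma^2}.\]
The map $\|\cdot\|_2^2$ is $2$-Lipschitz on sequences with terms in $[0,1]$. Comparing both $B(\lambda)$ and $B(\lambda_\ell)$ with $B^{m,\ell}/m$, and using part (i), we get
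\[m\big(\psi_1(\lambda_\ell)-\psi_1(\lambda)\big)\le2(W+Cw).\]
On $(0,1]$,
\[\psi_1'(t)=\frac1{\sqrt{2\pi}}\int_{\mathbb R}\frac{2u^2}{(1+u^2)^2}\,e^{-t^2u^2/2}\,du\ge c,\]
while $\psi_2'(t)\le2th(t)$, which tends to $0$ with $t$. Given $\varepsilon>0$, we can therefore choose $\lambda_0$ so that $\psi_2'\le\varepsilon\psi_1'$ on $(0,\lambda_0]$. Then (\ref{low}) gives
\[6W\ge w/24-2\varepsilon(W+Cw).\]
For $\varepsilon$ small enough, this yields $W\ge cw$.\fin

\subsection{Proof of the lower bound in Theorem \ref{sko}(ii)}

The following estimate also shows that, in the critical window, the error $m^{-1/2}$ does not come from leaving the empty places out of $B^{m,\ell}$. No sequence with $\ell$ nonzero terms can do better.

\begin{pro}\label{tail}
Fix $\Lambda>0$, and let $\ell=1+\lfloor\Lambda\sqrt m\rfloor$. With probability tending to $1$,
\[m\sum_{k>\ell}B_k(\lambda)\ge\ell/1600\qquad\text{for all }\lambda\ge\Lambda/2.\]
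\end{pro}

\pr The sum is nondecreasing in $\lambda$, so take $\lambda=\Lambda/2$. Put $S_k=\lambda^2+\gamma_1^2+\dots+\gamma_k^2$. By (\ref{sb}), we may write $R_k(\lambda)=\lambda^2\gamma_k^2/(S_{k-1}S_k)$. Note that $\PP(\gamma^2\ge\frac14)>\frac12$. By the law of large numbers, with probability tending to $1$, we have $S_{4\ell}\le5\ell$, and $\gamma_k^2\ge\frac14$ for at least $2\ell$ indices $k\le4\ell$. For these indices and large $m$,
\[mR_k(\lambda)\ge\frac{m\Lambda^2}{400\ell^2}\ge\frac1{1600}.\]
Hence $mB_k(\lambda)\ge1/1600$ for all $\ell<k\le2\ell$.\fin

The set $\cE_\ell$ has only $\ell$ gaps. So, with probability tending to $1$, either $|\theta_m(\Lambda)-\Lambda|\ge\Lambda/2$, or
\[d\big(\cE_\ell,Z_m(\theta_m(\Lambda))\big)\ge\Lambda\sqrt m/1600.\]
This completes the proof of Theorem \ref{sko}.\fin

\section{Concluding remarks}\label{concl}

For sizes, one coupling is optimal in mean at all deterministic times. For positions we have proved less: the coupling of Theorem \ref{sko}(i) depends on $\ell$, and the bound of Theorem \ref{sko}(ii) holds in probability. We do not know whether one coupling achieves Theorem \ref{sko}(i) for all $\ell$, nor whether the variables in Theorem \ref{sko}(ii) can be made bounded in mean.

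The proof of Theorem \ref{strong} uses very little of the discrete model. It needs only that a block splits according to a law determined by its size, and that this law satisfies Lemma \ref{round}. For caravans \cite{BeM}, the way a block splits also depends on the caravans it contains. Finding the rate of convergence in that model would require control of this composition.

\begin{thebibliography}{99}\small
\bibitem{AP} D. Aldous and J. Pitman, The standard additive coalescent, \emph{Ann. Probab.} 26 (1998), 1703--1726.
\bibitem{Be} J. Bertoin, A fragmentation process connected to Brownian motion, \emph{Probab. Theory Related Fields} 117 (2000), 289--301.
\bibitem{BeM} J. Bertoin and G. Miermont, Asymptotics in Knuth's parking problem for caravans, \emph{Random Structures Algorithms} 29 (2006), 38--55.
\bibitem{BH} G. Berzunza Ojeda and C. Holmgren, Invariance principle for fragmentation processes derived from conditioned stable Galton--Watson trees, arXiv:2010.07880.
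\bibitem{BrM} N. Broutin and J.-F. Marckert, A new encoding of coalescent processes: applications to the additive and multiplicative cases, \emph{Probab. Theory Related Fields} 166 (2016), 515--552.
\bibitem{CL} P. Chassaing and G. Louchard, Phase transition for parking blocks, Brownian excursion and coalescence, \emph{Random Structures Algorithms} 21 (2002), 76--119; arXiv:math/0501060.
\bibitem{CFT} N. Curien, W. Fleurat and A. Twigt, Growing self-similar Markov trees, arXiv:2512.16894.
\bibitem{FPRW} N. Forman, S. Pal, D. Rizzolo and M. Winkel, Metrics on sets of interval partitions with diversity, arXiv:1907.02132.
\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady, An approximation of partial sums of independent RV's, and the sample DF. I, \emph{Z. Wahrsch. Verw. Gebiete} 32 (1975), 111--131.
\bibitem{KW} A. G. Konheim and B. Weiss, An occupancy discipline and applications, \emph{SIAM J. Appl. Math.} 14 (1966), 1266--1274.
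\bibitem{KT} I. Kortchemski and P. Th\'evenin, Coupling Bertoin's and Aldous--Pitman's representations of the additive coalescent, arXiv:2301.01153.
\bibitem{MV} J.-F. Marckert and Z. Varin, Dispersion models on a circle: universal properties and asymptotic results, arXiv:2507.00737.
\bibitem{Ma} P. Massart, The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality, \emph{Ann. Probab.} 18 (1990), 1269--1283.
\bibitem{Pi} J. Pitman, Coalescent random forests, \emph{J. Combin. Theory Ser. A} 85 (1999), 165--193.
\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.
\end{thebibliography}

\end{document}
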